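\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tO}{\tilde O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Strong Complete Mappings of Large Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation $\theta$ of a group $G$ is a strong complete mapping if $x\mapsto x\theta(x)$ and $x\mapsto x^{-1}\theta(x)$ are permutations too. For cyclic groups these are the solutions of the toroidal queens problem, and in 1918 P\'olya determined when they exist. Evans settled the existence problem for abelian groups. We settle it for all sufficiently large finite groups: a strong complete mapping exists unless $G$ has a nontrivial cyclic Sylow 2-subgroup or Sylow 3-subgroup which is a homomorphic image of $G$.
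\end{abstract}
\maketitle

\section{Introduction}
Throughout, $G$ is a finite group of order $n$. Call $G$ \emph{obstructed} if, for $p=2$ or $p=3$, a Sylow $p$-subgroup of $G$ is nontrivial, cyclic and a homomorphic image of $G$. (For $p=2$ the last condition follows from the others.) A \emph{strong complete mapping} of $G$ is a permutation $\theta$ of $G$ for which
\[
 x\mapsto x\theta(x)\qquad\text{and}\qquad x\mapsto x^{-1}\theta(x)
\]
are both permutations. For $\Z_n$ this is a placement of $n$ nonattacking queens on a toroidal board, and P\'olya \cite{Polya} showed that one exists precisely when $n$ is prime to $6$. The problem of deciding which finite groups have strong complete mappings is surveyed by Evans \cite{Survey}. The basic results are the following.

\begin{prop}[\cite{HP,Evans90}]\label{nec}
An obstructed group has no strong complete mapping.
\end{prop}

Indeed, let $\pi:G\to\Z_m$ be a surjection onto the Sylow subgroup. If $p=2$, summing $\pi(x\theta(x))=\pi(x)+\pi(\theta(x))$ gives $\sum\pi(x)=0$. If $p=3$, the identity $(v+u)^2+(v-u)^2=2u^2+2v^2$ gives $\sum\pi(x)^2=0$. Both conclusions are false.

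\begin{prop}[\cite{Evans12}]
Every unobstructed abelian group has a strong complete mapping.
\end{prop}

Much less is known for nonabelian groups. Squaring works when $n$ is prime to $6$. Akhtar and Gagola \cite{AG} treated the noncyclic 3-groups outside one family, and Akhtar, Charboneau and Gagola \cite{ACG} treated the 2-groups with no cyclic subgroup of index $4$. If only $x\theta(x)$ is required to be a permutation, the answer is given by the Hall--Paige conjecture, which is now a theorem (see \cite{BCCSZ} for its history). For large groups it has an analytic proof, due to Eberhard, Manners and Mrazovi\'c \cite{EMM}, and a proof by absorption, due to M\"uyesser and Pokrovskiy \cite{MP}. Bowtell and Keevash \cite{BK} used absorption to count toroidal queens configurations. These last two papers are the closest to ours in method.

We will prove that \emph{every sufficiently large unobstructed group has a strong complete mapping} (Theorem \ref{main}). Thus the converse of Proposition \ref{nec} has only finitely many exceptions. We do not determine them, but the dihedral group of order $8$ is one (see Section \ref{sec:lattice}). The classification of finite simple groups is not used.

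Section \ref{sec:lattice} restates the problem as one about perfect matchings in a hypergraph, and solves it over the integers. In Section \ref{sec:red} we reduce to groups whose squares are not too concentrated.

The rest of the proof uses absorption \cite{RRS}. In Section \ref{sec:gadget} we turn small integer relations into pairs of matchings (Proposition \ref{gadget}), beginning with the splitting and elimination technique of Keevash \cite{Keevash}. Section \ref{sec:abs} assembles these along a sparse template, an idea due to Montgomery \cite{Mont}. In Section \ref{sec:cover} we cover the remaining vertices and deduce the theorem.

\section{Integer Solutions}\label{sec:lattice}
Let $V=X\amalg A\amalg Y\amalg C$ consist of four copies of $G$, called \emph{parts}. The \emph{edges} are the sets
\[
 e(x,a)=\{X_x,\,A_a,\,Y_{xa},\,C_{x^2a}\},\qquad x,a\in G.
\]
Writing $\theta(x)=xa$, we see that strong complete mappings correspond to perfect matchings. Two vertices in different parts lie in exactly one edge, unless the parts are $A$ and $C$. The edges are permuted by right translation of $A,Y,C$ (fixing $X$), and by left translation (conjugating $X$).

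For example, let $G$ be dihedral of order $8$, with $r$ of order $4$. In a perfect matching the edges through $X_r$ and $X_{r^{-1}}$ would have to be $e(r,a)$ and $e(r^{-1},r^2a)$ for some $a$, since all other squares are trivial. These edges meet in $Y$.

Let $K$ be the subgroup generated by the squares, so that $G'\leq K$. We call its cosets \emph{classes}. Identify subsets of $V$ with their indicator vectors, and let $\Lambda\leq\Z^V$ be the span of the edges. A vector is \emph{balanced} if it has the same sum on all four parts, and in each class it has the same sum on $A$ as on $C$. Every edge is balanced.

\begin{prop}\label{div}
If $G$ is unobstructed, then $V\in\Lambda$.
\end{prop}
\begin{proof}
Suppose $\phi:V\to\mathbb R/\Z$ sums to zero on every edge. We must show that it sums to zero on $V$. After subtracting a constant on each part, we may assume that $\phi$ vanishes at the vertices of $e(1,1)$. Put $q=\phi_Y$. The edges $e(1,a)$ and $e(x,x^{-1})$ give $\phi_A+\phi_C=-q$ and $\phi_X(x)=-\phi_A(x^{-1})-\phi_C(x)$. So the sum of $\phi$ is $\sum_Gq$. Put $b(x)=q(x)+q(x^{-1})$. The edges $e(x,x^{-1}y)$, $e(x^{-1},xy)$ and $e(t,a)$ give
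\begin{align}
 q(xy)+q(x^{-1}y)&=2q(y)+b(x),\label{q1}\\
 q(ta)&=q(t)+q(a)\qquad\text{if }t^2=1.\label{q2}
\end{align}
By (\ref{q1}),
\[
 q(x^ja)=q(a)+jd+\tbinom j2b(x),\qquad\text{where }d=q(xa)-q(a).
\]
If $x$ has order $m$, periodicity gives $mb(x)=0$ and $md+\binom m2b(x)=0$. If $m$ is even, (\ref{q2}) with $t=x^{m/2}$ shows that $\frac m2d$ is independent of $a$. Replacing $a$ by $xa$ adds $b(x)$ to $d$, so then $\frac m2b(x)=0$. Hence $md=0$ for either parity, and in particular $mq(x)=0$.

We may therefore split $q$ into primary components, which again satisfy (\ref{q1}) and (\ref{q2}), and assume that its values have $p$-power order. Let $x$ be a $p$-element of largest order $m$. Then $mq=0$, and the sum of $q$ over $\la x\ra a$ is
\[
 \tau=\tbinom m2d+\tbinom m3b(x).
\]
The first term is independent of $a$ and killed by $2$, and the second is killed by $3$. Thus $\sum_Gq=(n/m)\tau$ vanishes if $p\geq5$, or if the Sylow $p$-subgroups are trivial or noncyclic.

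In the remaining case $p=3$, and $\la x\ra$ is a Sylow subgroup which is not an image of $G$. By Burnside's transfer theorem, some 2-element $g$ inverts $x$. Then $g$, $xg$ and $x^{-1}g$ are 2-elements, so $q$ vanishes on them. Now (\ref{q1}) gives $b(x)=0$, and so $\tau=0$.
\end{proof}

We also need short expressions for small elements of $\Lambda$. Identify $\Z^C$ with the group ring $\Z G$. The group
\[
 \Gamma=\{(h,k)\in G\times G\mid hk\in G'\}
\]
acts on $G$ by $c\mapsto hck^{-1}$, and its orbits are the classes. It is generated by the elements $\iota(y)=(y,y^{-1})$. For $T=(h,k)$ put $T^g=(h,g^{-1}kg)$, so that $T^g(cg)=(Tc)g$. A \emph{box} is a vector
\[
 B(T,c,c',g)=(c-Tc-c'+Tc')(1-g)\in\Z^C,\qquad T\in\Gamma,
\]
and its eight terms are its \emph{corners}. Negatives and right translates of boxes are boxes.

Put $\sigma_y(a)=ya^{-1}y$. This is the $C$-vertex of the edge through $A_a$ and $Y_y$, and $\sigma_{y'}\sigma_y$ acts as $\iota(y')\iota(y)^{-1}$. Given $u_i,v_j,w_k\in G$ for $i,j,k\in\{0,1\}$, the \emph{octahedron} on these elements consists of the edges
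\[
 e_{ijk}=e(u_iv_j^{-1},v_jw_k^{-1})\quad\text{with signs }(-1)^{i+j+k}.
\]
The $C$-vertex of $e_{ijk}$ is $c_{ijk}=u_iv_j^{-1}u_iw_k^{-1}$. In the signed sum all other vertices cancel, leaving the box
\[
 B(\sigma_{y'}\sigma_y,\,c_{000},\,c_{010},\,w_0w_1^{-1}),\qquad y=u_0w_0^{-1},\quad y'=u_1w_0^{-1}.
\]
Every box with $T=\iota(y')$ arises in this way. Since
\[
 B(T'T,c,c',g)=B(T,c,c',g)+B(T',Tc,Tc',g),
\]
all boxes lie in $\Lambda$.

We write $\tO(t)$ for a quantity bounded by $t$ times an absolute power of $\log n$, for large $n$. Two known facts about a finite group $H$ will be used. Every element of $H'$ is a product of $O(\log|H|)$ commutators \cite{Gal}. Also $H$ has a subset of size $O(\log|H|)$ in which every element of $H$ is a word of length $O(\log|H|)$ \cite{BE}. Let $M\leq\Z^C$ consist of the vectors with sum zero on every class.

\begin{prop}\label{fill}
Every $f\in\Lambda$ is a signed sum of $\tO(\|f\|_1)$ edges and boxes. The group $\mathcal A$ of balanced integer vectors modulo $\Lambda$ has order $\exp(\tO(1))$. Each of its elements has a representative $Y_x-Y_1+m$ with $m\in M$ and $\|m\|_1=\tO(1)$.
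\end{prop}
\begin{proof}
Write $f\approx f'$ if $f-f'$ is a signed sum of $\tO(1)$ edges and boxes. Up to $\approx$, the vector $\la T,g\ra=(Tc-c)(g-1)$ does not depend on $c$, and
\begin{equation}\label{rules}
 \la TT',g\ra\approx\la T,g\ra+\la T',g\ra,\qquad
 \la T,gg'\ra\approx\la T,g\ra+\la T^g,g'\ra.
\end{equation}
Choose $g_1,\ldots,g_r$, where $r=O(\log n)$, and fix a word of length $O(\log n)$ in them for each $g\in G$. Let $D_0=(\Gamma/\Gamma')^r$. If $d\in D_0$ is represented by $(T_1,\ldots,T_r)$, put $\la d\ra=\sum\la T_i,g_i\ra$. By the bound on commutators, this is well defined and additive up to $\approx$. Expanding the word for $g$ by (\ref{rules}) gives $\la T,g\ra\approx\la\alpha(T,g)\ra$, where $\alpha(\cdot,g):\Gamma\to D_0$ is a homomorphism.

Let $N\leq D_0$ be generated by all the subgroups
\[
 \{\alpha(T,gg')-\alpha(T,g)-\alpha(T^g,g')\mid T\in\Gamma\}
 \quad\text{and}\quad
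 \{\alpha(T,g)\mid Tc=c\},
\]
for $g,g',c\in G$. Each of these consists of elements $d$ with $\la d\ra\approx0$, and $N$ is the sum of at most $\log_2|D_0|$ of them. So $\la d\ra$ is defined up to $\approx$ for $d\in D=D_0/N$. Moreover $\{Tc-c,g\}=\alpha(T,g)$ defines homomorphisms $\{\cdot,g\}:M\to D$, with $\{m,gg'\}=\{m,g\}+\{mg,g'\}$.

For $s\in K$ put $\psi(s,g)=\{s-1,g\}$, so that $\la\psi(s,g)\ra\approx(s-1)(g-1)$. Then
\begin{align}
 \psi(s,s'g)-\psi(s,s')&=\psi(ss',g)-\psi(s',g),\label{co1}\\
 \psi(x^2,ya)-\psi(x^2,y)&=\psi((xy)^2,a)-\psi(y^2,a).\label{co2}
\end{align}
The first identity is immediate. The second holds because $(x,y^{-1}x^{-1}y)\in\Gamma$ sends $y$ to $x^2y$ and $y^2$ to $(xy)^2$. These cocycle identities make $\mathcal G=G\times K\times D$ a group under
\[
 (x,s,d)(a,s',d')=(xa,\ ss',\ d+d'+\psi(x^2,a)-\psi(s,s')).
\]
For $u=(x,s,d)$ put $\la u\ra=(Y_x-Y_1)+(s-1)+\la d\ra$. Consider
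\begin{align*}
 r(x,a)&=e(x,a)-e(x,1)-e(1,a)+e(1,1)\\
 &=Y_{xa}-Y_x-Y_a+Y_1+(x^2-1)(a-1).
\end{align*}
Since $r(x,a)\approx0$, we have $\la uv\ra\approx\la u\ra+\la v\ra$ for $u,v\in\mathcal G$.

Let $M^+$ be spanned by $M$ and the vectors $Y_x-Y_1$. It has a basis consisting of the nonzero vectors $Y_x-Y_1$, $s-1$ and $(s-1)(t-1)$, where $t$ runs through a transversal of $K$ containing $1$. Send these to $(x,1,0)$, $(1,s,0)$ and $(1,1,\psi(s,t))$ respectively. This defines a homomorphism $\chi:M^+\to\mathcal G/\mathcal G'$. By the group law and (\ref{co1}), $\chi$ sends $(s-1)(g-1)$ to $(1,1,\psi(s,g))$ for every $g\in G$. Hence $\chi(r(x,a))=0$.

Now let $f$ be balanced. Clear its $X$-part with edges $e(x,1)$, and then its $A$-part with vectors $e(1,a)-e(1,1)$. The result $f'$ lies in $M^+$ and is a signed sum of $O(\|f\|_1)$ basis vectors. So $f$ differs by $\tO(\|f\|_1)$ edges and boxes from some $\la u\ra$, where $u$ maps to $\chi(f')$. This proves the statements about $\mathcal A$. The map $f\mapsto f'$ is linear and sends $e(x,a)$ to $r(x,a)$. Thus if $f\in\Lambda$ then $u\in\mathcal G'$. In that case $u$ is a product of $\tO(1)$ commutators, and $\la u\ra\approx0$.
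\end{proof}

\section{Reduction to Spread Groups}\label{sec:red}
Fix a large absolute constant $c_0$, and put
\[
 \rho=(\log n)^{-c_0},\qquad L=\rho^{-10^7}.
\]
The exponents hidden by $\tO$ will never depend on $c_0$. Let $\mu$ be the distribution of $x^2$ for uniform $x\in G$. An element $z$ is \emph{popular} if $\mu(z)>1/L$. An element $x$, or an edge $e(x,a)$, is \emph{ordinary} if $x^2$ is not popular. The set $\mathcal O$ of ordinary elements is closed under inversion and conjugation. We call $G$ \emph{spread} if $|\mathcal O|\geq n/100$.

\begin{lem}\label{smallK}
If $G$ is not spread, then $\log|K|=O((\log L)^2)$.
\end{lem}
\begin{proof}
There are at most $L$ popular elements, and $[x,y]=x^{-2}(xy^{-1})^2y^2$. So for each $x$, at least $0.98n$ elements $y$ give at most $L^2$ values of $[x,y]$. Hence all conjugacy classes have size at most $2L^2$. By \cite{NVL}, a group whose conjugacy classes have size at most $m$ has derived subgroup of order $m^{O(\log m)}$. Finally $|K/G'|\leq2L$, because the image of $\mu$ in $K/G'$ is uniform.
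\end{proof}

The next lemma is a version of the usual quotient construction (see \cite{Survey,AG}).

\begin{lem}\label{lift}
Suppose $N\cong\Z_2^d$ is normal in $G$, and $[N,G]$ has rank $r$, where $d\geq4r+2$. If $G/N$ has a strong complete mapping, then so does $G$.
\end{lem}
\begin{proof}
Let $e(x,a)$ lie over an edge of a perfect matching for $G/N$. Write $N$ additively, and let $\alpha$ be the automorphism $v\mapsto xvx^{-1}$ of $N$. For a linear map $\beta$, the edges $e(vx,(\alpha^{-1}\beta v)a)$ with $v\in N$ have $N$-components
\[
 v,\qquad\alpha^{-1}\beta v,\qquad(1+\beta)v,\qquad\alpha(1+\alpha^{-1}+\beta)v.
\]
It suffices to choose $\beta$ so that these four maps are invertible.

Since $\alpha-1$ has rank at most $r$, there is an invariant decomposition $N=N_1\oplus N_2$ with $\dim N_1\leq2r$ and $\alpha$ trivial on $N_2$. Combine each trivial composition factor of $N_1$ with one dimension of $N_2$; at least two dimensions remain. We get an invariant series whose factors have order at least $4$ and are irreducible or trivial. Each factor can be identified with a field on which $\alpha$ acts as a scalar. Let $\beta$ preserve the series and act on each factor as a scalar other than $0$, $1$ and $1+\alpha^{-1}$.
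\end{proof}

\begin{lem}\label{product}
If $Q$ is unobstructed, then $Q\times\Z_2^d$ has a strong complete mapping for all large $d$.
\end{lem}
\begin{proof}
The edges for $Q$ cover each vertex $|Q|$ times. Take many copies of all of them, and add fewer than $|Q|$ copies of the integer solution from Proposition \ref{div}. For a suitable large $j$, this gives a multiset of edges covering every vertex exactly $2^j$ times.

Give each edge three labels $\alpha,\xi,\eta\in\F_2^j$. We make the $\xi$ distinct at each vertex of $X$, and the $\eta$ distinct at each vertex of $Y$. By K\"onig's edge colouring theorem, we can make the $\alpha$ distinct at each vertex of $A\cup C$. Lift each edge to $2^j$ edges for $Q\times\F_2^{2j}$, indexed by $t\in\F_2^j$, whose new coordinates in $X,A,Y,C$ are
\[
 (t+\alpha+\xi+\eta,\ \xi),\qquad(\alpha,t),\qquad(t+\xi+\eta,\ t+\xi),\qquad(\alpha,t).
\]
These form a perfect matching. Lemma \ref{lift} now covers all $d\geq2j+2$.
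\end{proof}

\begin{prop}\label{red}
If all sufficiently large unobstructed spread groups have strong complete mappings, then so do all sufficiently large unobstructed groups.
\end{prop}
\begin{proof}
Let $G$ be large, unobstructed and not spread, and put $k=|K|$. By Lemma \ref{smallK}, $(\log k)^2=o(\log n)$. The group $C_G(K)$ is nilpotent, and its elements of odd order lie in $K$. So its Sylow 2-subgroup $P$ is normal in $G$, with
\begin{equation}\label{index}
 |G:P|\leq k\,|\mathrm{Aut}(K)|\leq k^{1+\log_2k}.
\end{equation}
The subgroup $P\cap K$ is central in $P$ and contains $[P,G]$.

Suppose $P\cap K\neq1$, and let $Z\cong\Z_2^r$ be the subgroup generated by its involutions. Let $B$ be a maximal abelian subgroup of $P$. It has at most $\log_2|B|$ generators, each with at most $k$ conjugates, so $|P|\leq|B|^{1+\log_2k}$. The kernel of squaring on $B$ has index at most $k$. It therefore contains a subgroup $N\geq Z$ of rank $4r+2$. For $x\in N$ and $g\in G$, the element $x^{-1}x^g$ lies in $P\cap K$ and has square $1$. Thus $[N,G]\leq Z$, and by Lemma \ref{lift} we may replace $G$ by $G/N$.

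This divides $n$ by at most $|Z|^6$, and divides $|K|$ by at least $|Z|$. So we can repeat the step until $P\cap K=1$, losing a factor of at most $k^6$ in all. Then $P$ is central and embeds in $G/K$, so $G=Q\times P$ with $P$ elementary abelian of large rank. The group $Q_1=Q\times\Z_2^2$ is unobstructed. If $Q_1$ is large, it is spread, by Lemma \ref{smallK} and (\ref{index}) for the final group. We then apply the hypothesis and Lemma \ref{lift}. The finitely many other groups $Q_1$ are covered by Lemma \ref{product}.
\end{proof}

\section{Gadgets}\label{sec:gadget}
From now on $G$ is large and spread. Let $\mu_0$ be the distribution of $x^2$ for uniform $x\in\mathcal O$. Its atoms are at most $100/L$, and so $|K|\geq L/100$. Put
\[
 U=\{u\in G\mid|\mathcal O\cap\mathcal Ou|\geq10^{-5}n\}.
\]
This set is closed under inversion and conjugation. Since $\sum_u|\mathcal O\cap\mathcal Ou|=|\mathcal O|^2$, we have $|U|\geq n/200$.

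The \emph{boundary} of a list of signed edges is its signed sum. The list is a \emph{gadget} if its positive edges form a matching and so do its negative edges. Vertices covered by both matchings are \emph{internal}. We will build random lists, and a statement about a random vertex will refer to a fixed position in the construction, which may be vacant. An event is \emph{likely} if it has probability $1-\tO(1/L)$. A random element is \emph{diffuse} if it takes each value with probability $\tO(1/L)$, and \emph{flat} if it does so with probability $O(1/n)$.

\begin{lem}\label{box}
Let $B(T,c,c',g)$ be a random box, with $g$ uniform and independent of $(T,c,c')$. Suppose that either
\begin{itemize}
\item[(a)] $c'c^{-1}$ is diffuse and lies in $U$, and $c,Tc,c',Tc'$ are likely to be distinct; or
\item[(b)] $z'z^{-1}$ is diffuse for any two $z,z'$ of $c,Tc,c',Tc'$.
\end{itemize}
Then the box is the boundary of a random list of $O(\log n)$ edges which is likely to be a gadget. Given the box, each vertex of the list in $X\cup Y$ is flat, and each vertex in $A\cup C$ is flat or lies in the class of a corner. In case (a), every vertex other than the corners is diffuse given the box.
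\end{lem}
\begin{proof}
We define a walk on $G\times G$ starting at $(c,c')$. A step chooses $y$ and replaces $(b,b')$ by $(\sigma_yb,\sigma_yb')$. Note that $\sigma_yb=(yb^{-1})^2b$. There are four kinds of step, in which $y$ is uniform subject to the following conditions:
\[
 \text{1: }yb^{-1}\in\mathcal O;\qquad\text{2: }yb'^{-1}\in\mathcal O;\qquad\text{3: none};\qquad\text{0: both 1 and 2}.
\]
The element $b'b^{-1}$ stays conjugate to $(c'c^{-1})^{\pm1}$, so kind 0 is available in case (a). For each kind, $y$ is flat given the current pair, and the reverse move has the same probability. Take steps of kinds $1,2,3$, repeated $6\lceil3\log_2n\rceil$ times. In case (a), add a step of kind 0 at each end.

Each step takes a $\Gamma$-orbit on $G\times G$ to the orbit of inverses. A step of kind 3 is inversion followed by a random $\iota(y)$. For irreducible representations $\pi,\pi'$ of $G$, Schur orthogonality shows that the average of $\pi(y)\otimes\pi'(y^{-1})$ vanishes unless $\pi\cong\pi'$, when it has norm $1/\dim\pi$. If $\pi=\pi'$ is linear, then $\Gamma$ acts trivially. So each step of kind 3 at least halves the $\ell^2$ distance to the uniform distribution on the orbit, and no step increases it. Over a third of the walk, all transition probabilities are therefore within a factor $1\pm1/n$ of uniform.

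Now condition the walk to end at $(Tc,Tc')$. Up to a factor $2$, the distribution of its first two thirds is bounded by that of the unconditioned walk. The same holds for its last two thirds, read backwards. Its first and last thirds together are bounded in the same way by two independent walks.

The walk gives two paths $(b_t)$ and $(b'_t)$, alternating between $C$ and $A$. Each step contributes to each path the edge through $Y_y$ joining its consecutive vertices. Use signs $+,-,+,\ldots$ on the first path and the opposite signs on the second. Outside $X$, the boundary is $c-Tc-c'+Tc'$. The vertices in $X\cup Y$ added at a step are injective functions of $y$, and the two in $X$ differ if $c\neq c'$. So these vertices are flat and likely to be distinct.

Say that kinds 0 and 1 \emph{protect} the first path, and kinds 0 and 2 the second. Any three consecutive steps include one protecting each path. In the unconditioned walk, a vertex reached by a protecting step and at most two further steps is diffuse, given the walk before these steps. Indeed, up to a constant factor, the steps multiply by independent elements distributed as $\mu_0$ and $\mu$. This gives the last assertion for vertices of the paths.

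Consider two path vertices in the same part. At equal times they differ if $c\neq c'$. If they lie in the first and last thirds, then either one is diffuse given the box, or both are within two steps of their ends (and, in case (a), are corners). The hypothesis then makes them likely to be distinct. Otherwise, reversing time if necessary, we may treat them as vertices of the unconditioned walk. They are likely to be distinct unless they are two steps apart and neither step protects the path of the later one. If they are then on different paths, they coincide with probability $O((\mu*\mu)(c'c^{-1}))$, whose mean is $\tO(1/L)$.

It remains to deal with a coincidence $b_t=b_{t+2}$ across two steps $y,y'$ which do not protect the first path, and similarly for the second path. Such pairs of steps do not overlap on one path. Whenever this occurs, remove the two edges. Choose a uniform fixed point $z$ of $\sigma_{y'}\sigma_y$, and insert instead the edges through $Y_y$ and $Y_{y'}$ joining $z$ (in the part of $b_t$) to $\sigma_yz$. With the same signs, this preserves the boundary outside $X$.

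Put $h=y'y^{-1}$ and $x=yb_t^{-1}$. The coincidence means that $xhx^{-1}=h^{-1}$, which for given $h$ has at most $|C_G(h)|$ solutions $x$. When it occurs there are $|C_G(h)|$ fixed points, and the four new vertices are injective functions of $z$. Hence each new vertex is present and equal to a given vertex, or to another given position in the list, with probability $O(1/n)$.

Finally, subtract the right translate of the whole list by $g$. This cancels the boundary in $X$. As $g$ is independent of the list, the two copies are likely to be disjoint outside $X$.
\end{proof}

A \emph{cube} is a vector
\[
 \omega=(1-s)(1-u)(1-u')(1-g)\in\Z^C,\qquad s\in K,
\]
or a translate of one. Its sixteen terms are its corners. In a \emph{random cube} the letters $s,u,u',g$ are independent and uniform in $K,U,U,G$ respectively.

\begin{lem}\label{cube}
Every cube is a sum of at most five boxes, whose corners lie in the classes of its own corners. A random cube is the boundary of a random list with all the properties given by Lemma \ref{box} in case (a).
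\end{lem}
\begin{proof}
Choose $T,T'\in\Gamma$ uniformly subject to $T(1)=T'(s)$. The elements $d=T(u)$ and $d'=T'(su)$ are congruent modulo $G'$, and
\[
 (1-s)(1-u)=(1-T(1)-u+d)-(s-T'(s)-su+d')+(d'-d).
\]
Multiply on the right by $(1-u')(1-g)$. Each of the first two brackets gives two boxes. The last gives $B((dd'^{-1},1),d',d'u',g)$, which we omit if $d=d'$.

For a random cube these boxes satisfy (a). Each new corner is uniform in its class given $\omega$. Apart from the possibility $d=d'$, the corners are likely to coincide only as displayed, so that each new one occurs twice with opposite signs. Apply Lemma \ref{box} to the boxes independently. The vertices it adds are diffuse given the boxes, so no further coincidence is likely to occur: the probability of one is $\tO(1/L)$.
\end{proof}

Let $\nu(z)$ be the expected number of occurrences of $A_z$ and $C_z$ in this list, not counting the corner $1$. Normalise the five measures
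\[
 \nu,\qquad\mu_0,\qquad\mu_0*\nu,\qquad1_K,\qquad1_G,
\]
and let $\kappa$ be the average of these and their images under inversion. Then $\kappa$ is a symmetric probability measure on $G$ with atoms $\tO(1/L)$.

\begin{prop}\label{gadget}
Let $S\subseteq V$ be a nonempty set of size $\tO(1)$ with $S\in\Lambda$. There is a random gadget with boundary $S$ and $\tO(1)$ edges, in which a vertex $z$ is internal with probability at most
\[
 \tO(1/n)\quad\text{if }z\in X\cup Y,\qquad
 \tO(1)\sum_{r\in S\cap(A\cup C)}\kappa(r^{-1}z)\quad\text{if }z\in A\cup C.
\]
\end{prop}
\begin{proof}
We construct a list which is likely to be a gadget, and condition on this event at the end. By Proposition \ref{fill}, there is a list of $\tO(1)$ edges whose boundary differs from $S$ by $\tO(1)$ boxes. Adding an octahedron changes the boundary by one more box.

\textbf{Step 1: the parts $X$, $A$ and $Y$.}
To \emph{split} an edge, write it as $e_{000}$, choose $u_1,v_1,w_1$ uniformly, and cancel it using the resulting octahedron. Split every edge. Now each edge contains at most one of the original vertices in $X\cup A\cup Y$.

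At each original vertex, pair the positive edges with the negative ones, leaving one positive edge if the vertex is in $S$. Two paired edges are adjacent edges of an octahedron in which two of $u_1,v_1,w_1$ are still free. Choose these uniformly and cancel both edges. This removes their common vertex from the pair, while each of their other vertices in $X\cup A\cup Y$ passes to one new edge with the same sign.

Split every edge once more, this time with $u_1$ uniform in $\mathcal Ov_0$. All new vertices in $X\cup A\cup Y$ are flat. They are likely to be distinct, and each lies in two edges of opposite signs.

In the last splitting, $c_{100}$ is distributed as $a\xi$, where $a$ is the $A$-vertex of the edge being split and $\xi\sim\mu_0$. Here $a$ is flat or lies in $S$. The other six vertices $c_{ijk}$ involve $v_1$ or $w_1$ exactly once, so they are uniform. It is therefore likely that the $C$-vertices avoid $S$, and that the only coincidences among them have the form $c_{0jk}=c_{1jk}$. These involve opposite signs, so we have a gadget $F$.

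The boundary of $F$ is $S-f$, where $f\in\Z^C$ has entries $0,\pm1$ and is a sum of $\tO(1)$ boxes. We must add a gadget with boundary $f$.

\textbf{Step 2: randomising the boxes.}
Let $\omega'=(1-u)(1-u')(1-g)$, with letters chosen as in a random cube, and write $f=f\omega'+f(1-\omega')$. Since $f\in M$, the first term is a sum of cubes $(c-c')\omega'$ with $c,c'$ in the support of $f$. Expand these by Lemma \ref{cube}. The second term is a signed sum of seven translates of $f$ by flat elements. So $f$ is a sum of $\tO(1)$ boxes, and the class of each corner either meets the support of $f$ or is the class of a flat element.

Replace each of these boxes $B(T,c,c',g)$ by eight, as follows. Choose $b,g_1\in G$ and $T_1\in\Gamma$ uniformly. First write the box as $B(T,c,b,g)+B(T,b,c',g)$. Then divide each term in two using $T=(TT_1^{-1})T_1$. Finally apply
\[
 m(1-g)=m(1-g_1)-mg(1-g^{-1}g_1).
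\]
We obtain $f=\sum_jB_j$, where each $B_j$ satisfies Lemma \ref{box}(b). The statement about the classes of corners remains true.

\textbf{Step 3: separating the corners.}
Take independent random cubes $\omega_j$, and write
\[
 f=\sum_jB_j(1-\omega_j)+\sum_jB_j\omega_j.
\]
The first sum consists of translates $\pm B_jm$, where $m$ is a nontrivial monomial of $\omega_j$. For the second, pair the positive and negative occurrences of each vertex $v$ as a corner, leaving one if $f(v)\neq0$. An unpaired occurrence contributes a cube $\pm v\omega_j$. A pair, from $B_j$ and $B_k$ with $j<k$, contributes up to sign
\[
 v(\omega_j-\omega_k)=v\omega_j(1-\omega_k)-v(1-\omega_j)\omega_k,
\]
which is a signed sum of thirty cubes.

All corners now have the form $vm$, where $m$ is a product of distinct letters in a fixed order. Those with $m\neq1$ occur formally twice, with opposite signs, and the others make up $f$. If $m$ and $m'$ are different monomials, some letter occurs in only one of them. So $zm\neq z'm'$ is likely whenever $z,z'$ are independent of the letters. Thus formally different corners are likely to be distinct, and those with $m\neq1$ are likely to avoid $F$.

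Realise each $B_jm$ by translating an independent copy of the list for $B_j$ from Lemma \ref{box}. Its vertices in $A\cup C$ again have the form $zm$. By the same argument, they are likely to avoid $F$, the other such lists and all other corners. Realise each cube by translating an independent copy of the list from Lemma \ref{cube}. The vertices this adds are diffuse given everything else, as are all the new vertices in $X\cup Y$. Hence the whole list, including $F$, is likely to be a gadget with boundary $S$.

\textbf{Step 4: the probabilities.}
The internal vertices in $X\cup Y$ are flat, and those of $F$ in $A\cup C$ were described in Step 1. A cube $v\omega_j$ with $f(v)\neq0$ contributes the measure $\nu(v^{-1}z)$. Here $v$ lies in $S$, or is flat, or is distributed as $a\xi$ with $A_a\in S$ and $\xi\sim\mu_0$. All these contributions are bounded as claimed.

Every other vertex in $A\cup C$ has the form $z_1mz_2$, where $m$ is a nontrivial monomial independent of $z_1,z_2$. As $m$ is flat or uniform in $K$, the vertex is flat or is uniform within its class. That class either meets $S\cap(A\cup C)$ or is the class of a flat element. These vertices are therefore accounted for by the terms $1_K$ and $1_G$ in $\kappa$.
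\end{proof}

\section{An Absorbing Set}\label{sec:abs}
A \emph{test} is a left translate of $\kappa$, or of the uniform distribution on the square roots of a popular element. There are at most $(L+1)n$ tests, each with atoms $\tO(1/L)$. A subset of $V$ is \emph{$\delta$-sparse} if its intersection with each part has measure at most $\delta$ under every test. It then has at most $\delta n$ vertices in each part.

\begin{lem}\label{select}
Let $L^{-1/2}\leq\delta\leq1/(100D)$, and let $Z$ be $\delta$-sparse. Let $S_1,\ldots,S_N$ be random subsets of $V$ of size $\tO(1)$. Suppose that, on each part, $\Pr(z\in S_i)$ is at most $D$ times a convex combination of tests, and that $\sum_i\Pr(z\in S_i)\leq\delta$ for all $z$. Then there are outcomes of the $S_i$ which are disjoint from $Z$ and from each other, and whose union is $4\delta$-sparse.
\end{lem}
\begin{proof}
Choose the sets in turn, conditioning each to avoid $Z$ and the earlier sets. Stop if their union ceases to be $4\delta$-sparse. Until then the conditioning event has probability at least $1-20D\delta>1/2$. So for each test and part, the increments of the measure of the union have conditional expectations summing to at most $2\delta$. Each increment is $\tO(1/L)$. By the Chernoff bound for adapted sums, the total exceeds $4\delta$ with probability at most $\exp(-\delta L/\tO(1))<n^{-3}$. Hence with positive probability we never stop early.
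\end{proof}

\begin{lem}\label{token}
Every element of $\mathcal A$ is represented by a random set of size $\tO(1)$ which contains each vertex with probability $\tO(1/n)$.
\end{lem}
\begin{proof}
Take a representative $Y_x-Y_1+m$ from Proposition \ref{fill}. Adding $r(x,a)$ for uniform $a$ gives $Y_{xa}-Y_a+m'$ with $m'\in M$. Write $m'$ as a sum of differences $c-c'$ of distinct elements in a common class. Replace each by $(c-c')(1-\omega')$, using independent copies of the element $\omega'$ above. This changes the vector by cubes, which lie in $\Lambda$. Finally add a random ordinary edge through each negative term. All remaining vertices are flat and likely to be distinct, and we condition on their being so.
\end{proof}

The Bene\v s network \cite{Benes} is an acyclic digraph with $N$ inputs, $N$ outputs, $O(N\log2N)$ vertices, and in- and outdegrees at most $2$. Any $k$ inputs can be joined to any $k$ outputs by disjoint paths. Replace each inner vertex by two adjacent \emph{auxiliary} vertices, one taking its outgoing arcs and the other its incoming arcs. We get a bipartite graph of degree at most $3$, which we call a \emph{linking graph}. Any $k$ inputs, any $k$ outputs and all the auxiliary vertices together span a perfect matching. For $N\leq n$ we add isolated edges so that each side has exactly $N\lceil\log^2n\rceil$ auxiliary vertices.

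\begin{prop}\label{abs}
Let $R\subseteq V$ be balanced and $\tO(\rho)$-sparse. There is an $\tO(\rho)$-sparse set $W$, disjoint from $R$, such that $W\cup R'$ has a perfect matching for every $R'\subseteq R$ with $R'\in\Lambda$.
\end{prop}
\begin{proof}
All new vertices will be chosen by a bounded number of applications of Lemma \ref{select}, with $D=\tO(1)$ and $\delta=\tO(\rho)$. These are valid because $c_0$ is large.

In each class, place a linking graph between the vertices of $R$ in $A$ and those in $C$. Its auxiliary vertices are random vertices of $A$ and $C$ in that class. Place another between $R\cap X$ and $R\cap Y$, with random auxiliary vertices in $X$ and $Y$. Call the edges of these graphs $AC$-pairs and $XY$-pairs. Place one more linking graph between the $AC$-pairs and the $XY$-pairs, discarding unused inputs or outputs. Its auxiliary vertices are new random pairs of the same two types, each $AC$-pair lying in one class.

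Each edge of the last graph gives a balanced set of four vertices. Let $\mathcal Q$ be the family of these sets, together with one more set from Lemma \ref{token}, chosen so that the set $W_1$ of all vertices added so far lies in $\Lambda$. Then $q=|\mathcal Q|=\tO(\rho n)$, and each vertex is in at most nine members of $\mathcal Q$. For every balanced $R'\subseteq R$, the set $W_1\cup R'$ is a disjoint union of members of $\mathcal Q$.

Next we build a binary counter which adds up their images in $\mathcal A$. Write $\mathcal A$ as a direct sum of $\tO(1)$ cyclic groups $\la\beta_i\ra$ of orders $n_i$. An \emph{item} is a set with a vector of integers, called its value. Each member of $\mathcal Q$ is an item, whose value $(k_i)$ lists its coordinates, with $0\leq k_i<n_i$. For each $i$ and each $2^j\leq q$ we add an empty item, with value $2^jn_i$ in coordinate $i$ and zero elsewhere. If $R'\in\Lambda$, then $W_1\cup R'$ is the disjoint union of items whose total value is exactly $(qn_i)$.

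A \emph{position} is a pair $(i,j)$ with $2^j\leq qn_i$; there are $\tO(1)$ of them. A \emph{wire} $w$ in this position consists of new sets $P_w$ and $N_w$ from Lemma \ref{token}, representing $2^j\beta_i$ and $-2^j\beta_i$. Give each item a wire for every nonzero binary digit of its value, and list all these wires as $w_1,\ldots,w_T$. Also create a wire $(t,i,j)$ in each position for $0\leq t\leq T$. The \emph{blocks} are the following sets:
\begin{itemize}
\item[(i)] $P_w\cup N_w$, for every wire $w$;
\item[(ii)] an item together with the sets $N_w$ of its wires;
\item[(iii)] $P_{t-1,i,j}\cup N_{t,i,j}$;
\item[(iv)] $P_{w_t}\cup\bigcup_{j\leq l<k}P_{t-1,i,l}\cup N_{t,i,k}$, where $w_t$ has position $(i,j)$ and $k\geq j$;
\item[(v)] the union of the $P_{T,i,j}$ over the nonzero binary digits of $(qn_i)$.
\end{itemize}
Every block lies in $\Lambda$ and has size $\tO(1)$, and every vertex is in $\tO(1)$ blocks.

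Let $W_2$ be the union of the wires. We claim that $W_1\cup W_2\cup R'$ is a disjoint union of blocks whenever $R'\in\Lambda$. Use (ii) for the chosen items, and call their wires active. Call $(t,i,j)$ active if $(i,j)$ is a nonzero digit of the total value of the active wires among $w_1,\ldots,w_t$. At time $t$, use a block (iv) to perform the addition and its carries if $w_t$ is active, and copy the other nonzero digits by (iii). Finish with (v), and use (i) for every inactive wire. This proves the claim.

Finally take a gadget from Proposition \ref{gadget} for each nonempty block. The set $R\cup W_1\cup W_2$ is $\tO(\rho)$-sparse and $\kappa$ is symmetric. So the expected number of gadgets in which a given vertex is internal is $\tO(\rho)$. By Lemma \ref{select}, we can make their internal sets disjoint and new. Let $W$ consist of these sets, $W_1$ and $W_2$. Given $R'$, use the positive matching of each block in the partition, and the negative matching of every other block.
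\end{proof}

\section{Strong Complete Mappings of Spread Groups}\label{sec:cover}
In the next two lemmas, $Z\subseteq V$ is a balanced $\tO(\rho)$-sparse set, and $H$ is the hypergraph induced on $V-Z$. We first correct the irregularity caused by removing $Z$, in the spirit of the regularity boosting of \cite{GKLO}.

\begin{lem}\label{frac}
$H$ has a fractional perfect matching $w$ with $1/(2n)\leq w(e)=O(1/n)$ for all its edges $e$.
\end{lem}
\begin{proof}
We first show that every real balanced vector $b$ is a combination of edges on $V$ with coefficients $O(\|b\|_\infty\log n/n)$. We may assume that $b$ has mean zero on each part. Let $P\phi(a)$ be the mean of $\phi(x^2a)$ over $x\in G$. Give $e(x,a)$ the coefficient
\[
 \bigl(b_X(x)+b_Y(xa)+\phi(a)+\psi(x^2a)\bigr)/n,
\]
where $\phi,\psi$ have mean zero and satisfy $\phi+P\psi=b_A$ and $\psi+P\phi=b_C$. To solve these equations, share the common class averages of $b_A$ and $b_C$ equally between $\phi$ and $\psi$, and use the Neumann series for the rest. On an irreducible representation, $P$ acts as the Frobenius--Schur indicator divided by the degree. So on functions with class averages zero it has $\ell^2$ norm at most $1/2$, and $P^k$ has $\ell^\infty$ norm at most $\min(1,2^{-k}\sqrt n)$. This gives the bound.

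For $v\notin Z$, let $d(v)$ be the proportion of edges through $v$ which meet $Z$. It is $\tO(\rho)$ on $X\cup Y$. On $A$ and $C$ it need not be small, but its average under any translate of $\mu_0$ is $\tO(\rho)$. Also, only a proportion $\tO(\rho)$ of the ordinary edges through a vertex of $(A\cup C)-Z$ meet $Z$.

Give every edge of $H$ weight $1/n$, leaving a deficit $d(v)$ at $v$. For each $v\in(A\cup C)-Z$, distribute its deficit equally over the ordinary edges of $H$ through $v$. This adds nonnegative weights $O(1/n)$. By the last paragraph, the remaining deficit $b$ has $\|b\|_\infty=\tO(\rho)$. It is balanced, since $V-Z$ is.

Now express $b$ as in the first paragraph and discard the edges meeting $Z$. The error at $v$ is $O(\|b\|_\infty d(v)\log n)$. Distribute the errors on $A\cup C$ as before. This changes each weight by $\tO(\|b\|_\infty/n)$, and leaves a balanced deficit of norm $\tO(\rho)\|b\|_\infty$. Iterating gives $w$, after further changes totalling $\tO(\rho/n)$ on each edge.
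\end{proof}

We will use the following case of a theorem of Ehard, Glock and Joos.

\begin{thm}[\cite{EGJ} Theorem 1.2]\label{nibble}
Let $\gamma=1/1600$ and let $\Delta$ be large. Suppose a 4-uniform hypergraph has degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and edge set $E$ of size at most $\exp(\Delta^{\gamma^2})$. Take at most $\exp(\Delta^{\gamma^2})$ weight functions $\lambda:E\to[0,\infty)$, each with $\lambda(E)\geq\Delta^{3/2}\max\lambda$. Then there is a matching whose weight is $(1\pm\Delta^{-\gamma})\lambda(E)/\Delta$ for each $\lambda$.
\end{thm}

This cannot be applied directly, because a pair $\{A_a,C_c\}$ with $ca^{-1}$ popular may lie in a positive proportion of the edges through $A_a$. Call such a pair \emph{popular}. We decide in advance which popular pairs to use.

\begin{lem}\label{almost}
Put $\eta=L^{-1/2000}$. There is a matching in $H$ whose uncovered vertices in $A$, and those in $C$, have measure at most $\eta$ under every left translate of $\kappa$.
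\end{lem}
\begin{proof}
A \emph{cell} is a popular pair or a singleton in $(A\cup C)-Z$. For a pair $\pi$, let $p_\pi$ be the total $w$-weight of the edges containing it. For a singleton $v$, let $p_v$ be the weight of the ordinary edges through it. Sparseness of $Z$ gives $p_\pi\geq1/(4L)$ and $p_v\geq1/300$. These numbers sum to $1$ over the cells containing any vertex. Since the bipartite matching polytope is integral, $p$ is a convex combination of indicator vectors of partitions of $(A\cup C)-Z$ into cells.

For a vector $I$ indexed by cells, and an edge $e$ of $H$ containing $\pi=\{a,c\}$, put
\[
 w_I(e)=\begin{cases}w(e)I_aI_c/(p_ap_c)&\text{if $e$ is ordinary},\\ w(e)I_\pi/p_\pi&\text{otherwise}.\end{cases}
\]
Let $J_v$ be the sum of $I$ over the cells containing $v$; we regard the $J_v$ as further coordinates of $I$. Consider the following functions of $I$:
\begin{itemize}
\item[(i)] for $v\in X\cup Y$, the $w_I$-weight of the ordinary edges through $v$;
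\item[(ii)] for $v\in X\cup Y$, the $w_I$-weight of the other edges through $v$;
\item[(iii)] for a singleton $v$, the $w_I$-weight of the ordinary edges through $v$, with $I_v$ set to $1$;
\item[(iv)] for $g\in G$, the sum of $\kappa(g^{-1}v)J_v$ over $A-Z$, and likewise over $C-Z$.
\end{itemize}
Those in (i) are bilinear and the others are linear. For each function, take the Lipschitz constants of its coordinates on the unit cube. The largest of these times their sum is $\tO(1/L)$.

Put $\epsilon=L^{-1/3}$. We claim that there is a family $I$ of disjoint cells at which all the functions are within $\tO(\epsilon)$ of their values at $p$, except for (i) at $\tO(\epsilon^2n)$ vertices. Start with $2^k$ random partitions, where $k=\lceil5\log_2n\rceil$, whose average is within $n^{-2}$ of $p$ in every coordinate. We halve the number of families $k$ times, and follow the functions at their average.

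In each round, first delete each cell of each family independently with probability $\epsilon$. This changes each function by $O(\epsilon)$ in expectation. Then pair off the families. The cells of two paired families link up into paths and cycles. With probability $1-o(1)$ all these components have $\tO(1/\epsilon)$ cells. In each component keep the cells of one of the two families, chosen by a fair coin. This preserves the expectation of the average.

A single deletion or coin changes the average by $\tO(1/\epsilon)$ in $\ell^1$, and the possible changes to any one coordinate sum to $O(1)$. By McDiarmid's inequality, in both stages we can keep all the functions within $\tO((\epsilon L)^{-1/2})=\tO(\epsilon)$ of their expectations. The coins can change an expectation only in (i), through pairs of singletons in one component. A component has at most two singletons, so the absolute covariances of these pairs sum to $O(n)$. Each pair lies in at most $n/L$ ordinary edges. Hence the absolute changes in expectation, summed over all $v$, are $O(n/L)$ in each round. They total more than $\epsilon$ for only $\tO(\epsilon^2n)$ vertices $v$, which proves the claim.

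Form a hypergraph on $(X\cup Y)-Z$ and the cells of $I$ from the edges with $w_I(e)>0$, omitting the ordinary edges through the exceptional vertices. Its $w_I$-degrees are at most $1+\tO(\epsilon)$, and those of cells are $1\pm\tO(\epsilon)$. Its edge weights are $O(L/n)$, and its weighted codegrees are $O(1/L)$. Keep each edge independently with probability $Lw_I(e)$. By Chernoff's inequality we can arrange that all degrees are at most $\Delta=(1+\tO(\epsilon))L$, that cells have degree at least $(1-\tO(\epsilon))L$, and that codegrees are at most $\log^2n$.

Add a private vertex to each edge of size three. Apply Theorem \ref{nibble} with the weights $\kappa(g^{-1}a)$ and $\kappa(g^{-1}c)$, where $a$ and $c$ are the vertices of the edge in $A$ and $C$. Each has total at least $L/2$ and maximum $\tO(1/L)$. By (iv), the matching obtained leaves measure at most $\Delta^{-\gamma}+\tO(\epsilon)\leq\eta$ uncovered.
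\end{proof}

We can now put the pieces together.

\begin{thm}\label{main}
There is a constant $n_0$ such that a group of order at least $n_0$ has a strong complete mapping if and only if it is unobstructed.
\end{thm}
\begin{proof}
By Propositions \ref{nec} and \ref{red}, it is enough to find a perfect matching when $G$ is large, unobstructed and spread. Call an edge through $v$ \emph{suitable} for $v$ if $v\in X\cup Y$ or the edge is ordinary.

Include each vertex in a set $R_0$ independently with probability $\rho$. By Chernoff's inequality we may assume that $R_0$ is $2\rho$-sparse, and that every vertex has at least $\rho^3n/400$ suitable edges whose other vertices lie in $R_0$. (For a vertex of $A$, first expose $R_0\cap C$ and use that $\mu_0$ has atoms $O(1/L)$; similarly for $C$.) Choose a random suitable edge for each vertex of $R_0$, and apply Lemma \ref{select} to the other three vertices of these edges. This extends $R_0$ to a disjoint union of edges $R$, which is balanced and $\tO(\rho)$-sparse.

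Take $W$ from Proposition \ref{abs}. The case $R'=\emptyset$ shows that $W\in\Lambda$, so $Z=R\cup W$ is balanced. Take the matching from Lemma \ref{almost}. It leaves at most $\eta n$ vertices of $A-Z$ uncovered, and by balance the same number in each other part.

For each of these vertices $v$, choose a random suitable edge whose other three vertices form a set $S_v\subseteq R_0$. These sets satisfy Lemma \ref{select}, with no forbidden vertices, for $D=\tO(\rho^{-3})$ and $\delta=\tO(\eta\rho^{-3})$; note that $\eta=\rho^{5000}$. So we can choose them to be disjoint.

We now have a matching which covers everything except $W$ and a subset $R'$ of $R$. By Proposition \ref{div} we have $V\in\Lambda$, and therefore $R'\in\Lambda$. Proposition \ref{abs} gives a perfect matching of $W\cup R'$, which completes the proof.
\end{proof}

In particular, strong complete mappings exist in all but finitely many perfect groups, symmetric groups, and dihedral groups of order divisible by $4$.

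\end{document}
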